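# Density of pure-state v-representable densities, with the sharp Sobolev exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrigue proved that every fermionic density can be approximated by densities of *mixed* $k$-th bound states of local potentials. He obtained pure states only in one dimension without interaction. We prove that the states can be taken pure and non-degenerate, in every dimension, for every $k$ and every admissible interaction. The square roots of the densities converge in $H^{1/2}$. For ground states of at least two particles in dimension at least two, the exponent $1/2$ is optimal.

## 1. Results

Let $\Omega\subset\mathbb R^d$ be nonempty, open and connected. Take $p=1$ if $d=1$, $1<p<\infty$ if $d=2$, and $p=d/2$ if $d\ge3$. Fix an even interaction $0\le w\in(L^p+L^\infty)(\mathbb R^d)$. For real $v\in(L^p+L^\infty)(\Omega)$ consider
$$H(v)=\sum_{j=1}^N\big(-\Delta_j+v(x_j)\big)+\sum_{i<j}w(x_i-x_j)$$
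on $\bigwedge^NL^2(\Omega)$, with Dirichlet conditions. Its min–max values are $E^{(0)}(v)\le E^{(1)}(v)\le\cdots$. We write $\rho_\Psi$ for the one-body density of $\Psi$, and extend functions by zero outside their domain. Put
$$\mathcal I=\Big\{\rho\ge0:\sqrt\rho\in H_0^1(\Omega),\ \int\rho=N\Big\},\qquad d_s(\rho,\rho')=\|\sqrt\rho-\sqrt{\rho'}\|_{H^s(\mathbb R^d)}\quad(0\le s\le1).$$
The metric $d_0$ induces the $L^1$ topology. The Levy–Lieb functional $F(\rho)$ and the Lieb functional $F_{\rm mix}(\rho)$ are the infima of the expectation of $H(0)$ over pure, respectively mixed, states with density $\rho$. If $\rho$ is the density of a pure ground state of some $H(v)$, then $F(\rho)=F_{\rm mix}(\rho)$.

### Previous results

* Lieb [8] proved that densities of mixed ground states are dense. Garrigue [5, Corollary 3.6] extended this to mixed states on the $k$-th eigenspace. His convergence is in $L^1\cap L^q$, with $q=2$ for $d=1$, $q<2$ for $d=2$, and $q=d/(d-1)$ for $d\ge3$. For $k=0$ it also holds in $d_1$.
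* For pure states, Garrigue [5, Corollary 3.7] proved $L^1$-density when $d=1$ and $w=0$. He conjectured density for $d=2$ and non-density for $d=3$. He also suggested that $F=F_{\rm mix}$ for $d=2$.
* In one dimension, exact results are now known for ground states with distributional potentials. Sutter et al. [12] treated mixed states on the circle. Carvalho Corso [1] showed that every strictly positive $H^1$ density on a compact interval comes from a non-degenerate Neumann ground state, with interactions allowed.
* For $d=3$, Levy [7] and Lieb [8] found densities that come from no pure ground state. Penz and van Leeuwen [11] gave a criterion for this within the ensemble densities of one degenerate level.

I know of no earlier proof of density or non-density for pure states in the continuum when $d\ge2$ and $N\ge2$.

### New results

**Theorem A.** *Let $d\ge1$, $N\ge1$, $k\ge0$ and $\rho\in\mathcal I$. There are real $v_n\in C_c^\infty(\Omega)$ such that $E^{(k)}(v_n)$ is a simple isolated eigenvalue of $H(v_n)$, and its normalized eigenfunction $\Psi_n$ satisfies*
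$$\sqrt{\rho_{\Psi_n}}\longrightarrow\sqrt\rho\quad\text{in }H^{1/2}(\mathbb R^d).$$

By Sobolev embedding, $\rho_{\Psi_n}\to\rho$ in $L^1\cap L^{d/(d-1)}$ if $d\ge2$, and in every $L^q$ with $1\le q<\infty$ if $d=1$. It also follows that every nonnegative integrable function on $\Omega$ of mass $N$ is an $L^1$ limit of such densities.

**Theorem B.** *Let $d\ge2$ and $N\ge2$. There is $\rho_*\in\mathcal I$ such that, for every $s\in(1/2,1]$, we have $F>F_{\rm mix}$ on a $d_s$-neighbourhood of $\rho_*$ in $\mathcal I$.*

**Corollary.** *For $d\ge2$ and $N\ge2$, the densities of pure ground states are dense in $(\mathcal I,d_s)$ if and only if $s\le1/2$.*

Thus in $L^1$, Garrigue's conjecture for $d=2$ is true and his conjecture for $d=3$ is false. His argument for non-density assumes a continuity conjecture and concerns $d_1$-neighbourhoods. Theorem B proves non-density in $d_1$ unconditionally, already for $d=2$, and shows that $F\ne F_{\rm mix}$ in that dimension.

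Unlike the mixed states of [5], the states in Theorem A need not have bounded kinetic energy. For $k=0$ this is unavoidable, by Theorem B and interpolation. I do not prove optimality of $1/2$ for $k\ge1$.

### Method

We cut space into small cubes and connect them weakly along one path. Fermions on a path obey a Perron–Frobenius principle, as in Lieb and Mattis [10]. The excited modes of the cubes add matrix elements of uncontrolled sign. The main point is that the ground state nevertheless stays simple, uniformly in the number of cubes.

We prescribe the mass of each cube by the dual variational method of [8, 2, 6, 5], and use $k$ additional cubes to put exactly $k$ states below the chosen one. Finally we approximate this model by Schrödinger operators. Realizing graphs by weakly connected regions is a familiar device in spectral geometry [3].

Throughout, $A[\cdot]$ and $A[\cdot,\cdot]$ denote quadratic and sesquilinear forms.

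## 2. Three lemmas

For $0<\alpha\le1/4$, let $\vartheta(x)=\min\{1,4x,4(1-x)\}^\alpha$ on $(0,1)$, and $\vartheta=0$ elsewhere. For a box $B=\prod_j(a_j,b_j)$ set
$$\theta_B(x)=\prod_j\vartheta\Big(\frac{x_j-a_j}{b_j-a_j}\Big).$$

**Lemma 1.** *Let $Q=(0,1)^d$ and $\theta=\theta_Q$. Let $X$ be the Hilbert space of $u\in H^1_{\rm loc}(Q)$ with $\|u\|_X^2=\int\theta^2(|u|^2+|\nabla u|^2)<\infty$. With constants independent of $\alpha$:*

(a) $\min_{c\in\mathbb C}\int\theta^2|u-c|^2\le C\int\theta^2|\nabla u|^2$.

(b) $\|\theta u\|_{L^{2p'}}\le C\|u\|_X$, *where $1/p+1/p'=1$.*

(c) *The function $u$ has a trace on each face. This trace, multiplied by the $d-1$ tangential factors of $\theta$, has $L^2$ norm at most $C\|u\|_X$.*

(d) $\|(\theta u)(\cdot+y)-\theta u\|_{L^2(\mathbb R^d)}^2\le C\min(1,|y|)^{1+2\alpha}\|u\|_X^2$.

(e) *Polynomials are dense in $X$.*

*Proof.* By the layer-cake formula in each variable, $\theta^2$ is an average of indicators of boxes $B$ with $(1/4,3/4)^d\subset B\subset Q$. Average the Poincaré inequalities on these boxes, with $c$ the mean of $u$ on $(1/4,3/4)^d$. This gives (a). Their Sobolev inequalities and Minkowski's inequality for $\|\theta^2|u|^2\|_{p'}$ give (b).

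It suffices to prove (c) and (d) for $d=1$ and then integrate over lines parallel to the axes. Since $\int_0^1\vartheta^{-2}\le C$, we have $\|u'\|_1+\|u\|_\infty\le C\|u\|_X$, which proves (c). On any interval, $\vartheta$ is at least the smaller of its endpoint values. Hence, for $y>0$,
$$|(\vartheta u)(x+y)-(\vartheta u)(x)|\le|\vartheta(x+y)-\vartheta(x)|\,\|u\|_\infty+\int_x^{x+y}\vartheta|u'|.$$
For $y\le1$,
$$\|\vartheta(\cdot+y)-\vartheta\|_2^2\le C\int_0^{2y}x^{2\alpha}\,dx+Cy^2\int_y^\infty x^{2\alpha-2}\,dx\le Cy^{1+2\alpha}.$$
This proves (d), the case $y>1$ being trivial.

For (e), let $x_0$ be the centre of $Q$ and put $u_\lambda(x)=u(x_0+\lambda(x-x_0))$, with $1/2\le\lambda<1$. Since $\theta$ is nonincreasing along rays from $x_0$, these dilations are uniformly bounded on $L^2(\theta^2dx)$. They therefore converge strongly to the identity as $\lambda\to1$, so $u_\lambda\to u$ in $X$. Finally $u_\lambda\in H^1(Q)$, where polynomials are dense. ∎

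The next lemma is a form of the standard spanning-tree construction.

**Lemma 2.** *Take a finite face-connected family of grid cubes of side $2h$, called blocks, and divide each into $2^d$ cubes of side $h$. The small cubes can be listed without repetition so that consecutive ones share a face.*

*Proof.* This is clear for $d=1$. For $d\ge2$, fix a Hamiltonian cycle of $\{0,1\}^d$. Each facet contains at least $2^{d-2}$ edges of the cycle, and each edge lies in $d-1\le2^{d-2}$ facets. By Hall's theorem, we can assign distinct edges of the cycle to the facets, each edge lying in its facet.

Copy the cycle and the assignment to all blocks by reflections in the grid hyperplanes. Choose a spanning tree of the blocks. For each tree edge, delete the two mirror edges assigned to the common face, and join their endpoints across that face. Each operation merges two cycles, so a single cycle remains. ∎

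**Lemma 3 (stable Perron–Frobenius principle).** *Given $N$ and $C_0$, there is $\eta_0>0$ with the following property. Let $0<t\le\eta\le\eta_0$. Let $L$ be a real symmetric matrix indexed by the vertices of a finite connected graph with degrees at most $2N$. Assume*
$$|L_{SS}|\le C_0\eta,\qquad L_{SS'}\le-t/C_0\quad(S\sim S'),\qquad|L_{SS'}|\le(C_0t)^{\operatorname{dist}(S,S')}\quad(S\ne S').$$
*Then the lowest eigenvalue of $L$ is simple.*

The threshold $\eta_0$ does not depend on the size of the graph, and no spectral gap is assumed.

*Proof.* Write $L=L^0+Z$, where $Z$ consists of the entries at distance at least two. For a real vector $z$ with $\|z\|_\infty\le\eta$, let $\varphi(z)$ be the normalized positive ground state of $L^0+\operatorname{diag}z$. By Perron–Frobenius it is unique and depends continuously on $z$. Its eigenvalue $\lambda$ satisfies $|\lambda|\le C\eta$. For $S'\sim S$, the eigenvalue equation gives
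$$(t/C_0)\varphi_{S'}\le(L_{SS}+z_S-\lambda)\varphi_S.$$
Consequently
$$\varphi_{S'}\le(C_1\eta/t)\,\varphi_S\qquad(S'\sim S).\tag{1}$$
For small $\eta_0$ it follows that
$$\frac{|(Z\varphi)_S|}{\varphi_S}\le\sum_{\ell\ge2}(2N)^\ell(C_0t)^\ell(C_1\eta/t)^\ell\le C\eta^2\le\eta.$$
By Brouwer's theorem, the map $z\mapsto\big((Z\varphi(z))_S/\varphi_S(z)\big)_S$ has a fixed point. This gives a positive vector $\varphi$ satisfying (1) and $L\varphi=\lambda\varphi$. For real $g$ we then have
$$\langle\varphi g,(L-\lambda)\varphi g\rangle=-\sum_{\{S,S'\}}L_{SS'}\varphi_S\varphi_{S'}(g_S-g_{S'})^2.\tag{2}$$

Let $\mathcal E(g)$ be the sum of $\varphi_S\varphi_{S'}(g_S-g_{S'})^2$ over the edges. The edges contribute at least $(t/C_0)\mathcal E(g)$ to (2). We bound the other terms by comparison along paths, as in [4].

For a pair at distance $\ell\ge2$, choose a geodesic $S=S_0,\dots,S_\ell=S'$. By (1) and Cauchy–Schwarz,
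$$\varphi_S\varphi_{S'}(g_S-g_{S'})^2\le\ell\,(C_1\eta/t)^{\ell-1}\sum_{j<\ell}\varphi_{S_j}\varphi_{S_{j+1}}(g_{S_j}-g_{S_{j+1}})^2.$$
An edge lies on at most $\ell(2N)^{\ell-1}$ paths of length $\ell$. The other terms in (2) therefore have total modulus at most
$$\sum_{\ell\ge2}\ell^2(2N)^{\ell-1}(C_0t)^\ell(C_1\eta/t)^{\ell-1}\,\mathcal E(g)\le Ct\eta\,\mathcal E(g).$$
For small $\eta_0$, (2) is at least $t\,\mathcal E(g)/(2C_0)$. This is positive unless $g$ is constant. ∎

## 3. The cell model

By density, it suffices to prove Theorem A for $\rho=f_0^2$, where $0\le f_0\in C_c^\infty(\Omega)$ and $\int f_0^2=N$. Fix a finite face-connected union $U\subset\Omega$ of closed dyadic cubes containing $\operatorname{supp}f_0$.

In this section $h$ is a sufficiently small dyadic number. Constants may depend on $d,p,N,k,w,f_0,U$, but **not on $h$**.

### 3.1 Definition

List the open $h$-cubes of $U$ as $Q_1,\dots,Q_M$, as in Lemma 2. For $i<M$, let $\Sigma_i$ be the common face of $Q_i$ and $Q_{i+1}$, and let $B_i$ be the box formed by these two cubes. Choose $k$ further grid cubes $Q_{M+1},\dots,Q_{M+k}$ with closures in $\Omega\setminus U$. We call them *isolated*. Let $D=\bigcup_{i\le M+k}Q_i$.

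With a sufficiently large constant $C_2$, set
$$\eta=h^2+C_2h^{2-d/p}\sup_y\|w\|_{L^p(y+(0,h)^d)},\qquad\alpha=h\sqrt\eta.$$
Then $\eta\to0$ as $h\to0$. With this value of $\alpha$, define
$$f=c_h(f_0+h^2),\qquad\omega=f\sum_{i\le M+k}\theta_{Q_i},\qquad r_i=\int_{Q_i}\omega^2,\qquad t=h^2\min_{i\le M}r_i.$$
Here $c_h>0$ is chosen so that $\sum_{i\le M}r_i=N$. We have $c_h\to1$, $0<r_i<1/(2N)$ and $0<t\le h^2\le\eta$.

Since $f_0\ge0$ has bounded second derivatives, $|\nabla f_0|^2\le Cf_0$. Hence $h|\nabla f|\le Cf$. In particular, $f$ varies by a bounded factor on each $Q_i$ and each $B_i$. The rescaled estimates of Lemma 1 therefore hold, with uniform constants, for the weight $\omega$.

On functions $\phi=\omega u\in L^2(D)$ define
$$\mathfrak t[\phi]=h^2\int_D\omega^2|\nabla u|^2,\qquad\kappa[\phi]=h\sum_{i<M}\int_{\Sigma_i}f^2\theta_{B_i}^2|u_i-u_{i+1}|^2,\qquad u_i=u|_{Q_i}.$$
The domain consists of all such $\phi$ with $u\in H^1_{\rm loc}(D)$ and $\mathfrak t[\phi]<\infty$. No continuity between cubes is imposed.

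On $\bigwedge^NL^2(D)$, let $T$ and $K$ be the sums of $\mathfrak t$ and $\kappa$ over the particles. Let $n_i$ count the particles in $Q_i$. For real numbers $v_i$, put
$$W=h^2\sum_{i<j}w(x_i-x_j),\qquad V=\sum_iv_in_i,\qquad\mathcal H=T+W+V+tK.$$

The kernel of $\mathfrak t$ has the orthonormal basis $e_i=r_i^{-1/2}\omega1_{Q_i}$. The kernel of $T$ is spanned by the Slater determinants $e_S=\bigwedge_{i\in S}e_i$, where $|S|=N$ and the indices are in increasing order. Let $P$ project onto this kernel. Lemma 1(a)–(c) and Hölder's inequality give
$$T\ge cP^\perp,\qquad0\le W\le\eta(T+1),\qquad0\le K\le C(T+1),\tag{3}$$
with $c>0$. By Lemma 1(d), $\mathcal H$ has compact resolvent.

The forms $T,W,V$ preserve all occupation numbers. The form $K$ connects two occupation vectors only if they are equal or differ by the move of one particle between $Q_i$ and $Q_{i+1}$, with $i<M$. In particular, $\mathcal H$ preserves the occupations of the isolated cubes.

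For a set $A$ of isolated indices with $|A|\le N$, let $\mathfrak h_A$ be the sector in which each cube of $A$ holds one particle and the other isolated cubes are empty.

### 3.2 Non-degeneracy

**Lemma 4.** *Fix $C_3$. For small $h$, if $0\le v_i\le C_3\eta$ for all $i$, the lowest eigenvalue of $\mathcal H$ in each $\mathfrak h_A$ is simple.*

*Proof.* Work in $\mathfrak h_A$, and let $E$ be the lowest eigenvalue. Testing with some $e_S$ gives $0\le E\le C\eta$.

Let $\mathcal Q$ be the form domain, with squared norm $(T+1)[\cdot]$. By (3), the operator $Y=W+V+tK:\mathcal Q\to\mathcal Q^*$ has norm at most $C\eta$. Let $R$ be the inverse of $T-E$ on the range of $P^\perp$, extended by zero. Then $R:\mathcal Q^*\to\mathcal Q$ has norm at most $C$.

The Schur complement of $\mathcal H-E$ on the range of $P$ is $L-E$, where
$$L=\sum_{n\ge1}(-1)^{n-1}PY(RY)^{n-1}P.\tag{4}$$
Thus $L-E\ge0$ and $\dim\ker(L-E)=\dim\ker(\mathcal H-E)$. The matrix of $L$ in the basis $(e_S)$ is real and symmetric.

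Write $S\sim S'$ if one particle has moved to an adjacent empty cube of the chain. The degrees of this graph are at most $2N$. List the chain indices of $S$ as $s_1<s_2<\cdots$. The graph is connected, with
$$\operatorname{dist}(S,S')=\sum_j|s_j-s_j'|.$$
Indeed, if $s_j<s_j'$ for some $j$, the particle with the largest such $j$ can move right. Otherwise exchange $S$ and $S'$.

Even when multiple occupation is allowed, one move changes the ordered list of positions by one in $\ell^1$ distance. Expand each $Y$ in (4) as $(W+V)+tK$. If $\operatorname{dist}(S,S')=\ell\ge1$, only products with at least $\ell$ factors $tK$ contribute to $L_{SS'}$. Hence
$$|L_{SS'}|\le\sum_{n\ge\ell}C^nt^\ell\eta^{n-\ell}\le(C't)^\ell.$$
Also $|L_{SS}|\le C\eta$.

A move from $i$ to an empty cube $i+1$ preserves the order of the factors of $e_S$. For such a move,
$$L_{SS'}=t\,\kappa[e_i,e_{i+1}]+O(t\eta),\qquad\kappa[e_i,e_{i+1}]=-\frac h{\sqrt{r_ir_{i+1}}}\int_{\Sigma_i}f^2\theta_{B_i}^2\le-c.$$
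Lemma 3 now applies. ∎

### 3.3 Prescribing the masses

**Lemma 5.** *There are $v_1,\dots,v_M\in[0,C\eta]$ for which the ground state $\Psi$ of $\mathcal H$ in $\mathfrak h_\emptyset$ is non-degenerate and satisfies*
$$\langle\Psi,n_i\Psi\rangle=r_i\quad(i\le M),\qquad T[\Psi]\le C\eta h^2.$$

*Proof.* Let $E(v)$ be the ground energy in $\mathfrak h_\emptyset$, and put $G(v)=E(v)-\sum_{i\le M}v_ir_i$. Adding a constant to all $v_i$ does not change $G$, so normalize $\min v_i=0$.

Let $m$ be the $N$-th smallest of the $v_i$. Placing the particles in $N$ cubes of lowest potential gives $E(v)\le(N-1)m+C\eta$. Since $r_i<1/(2N)$, we also have $\sum v_ir_i\ge(N-\frac12)m$. Therefore
$$G(v)\le C\eta-\frac1{2N-1}\sum_iv_ir_i.$$
As $G(0)\ge0$, a maximizer $v$ exists, and it satisfies $E:=E(v)\le C\eta$.

By first-order perturbation theory, maximality implies
$$\min_\Gamma\sum_iu_i\operatorname{Tr}(n_i\Gamma)\le\sum_iu_ir_i\qquad\text{for all }u\in\mathbb R^M,$$
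where $\Gamma$ ranges over the mixed ground states. By separation of convex sets, some mixed ground state $\Gamma$ has $\operatorname{Tr}(n_i\Gamma)=r_i$ for all $i$.

Let $\Phi$ be any normalized ground state, and let $\chi_i$ project onto $\{n_i\ge1\}$. Testing the eigenvalue equation with $\chi_i\Phi$ and using (3) gives
$$v_i\langle\Phi,n_i\Phi\rangle\le E\|\chi_i\Phi\|^2+t\,|K[\chi_i\Phi,\Phi]|\le E\langle\Phi,n_i\Phi\rangle+Ct.$$
Averaging over $\Gamma$, we find $v_i\le E+Ct/r_i\le C\eta$. By Lemma 4 the ground state is non-degenerate, so $\Gamma=|\Psi\rangle\langle\Psi|$.

To estimate $T[\Psi]$, we build a trial state with the same masses. Divide $[0,N)$ into consecutive intervals $J_i$ of lengths $r_i$. Also divide it into $2N$ intervals of length $1/2$. With equal probability, select either the odd-numbered or the even-numbered intervals of the second division. Draw one point independently and uniformly from each selected interval.

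The $N$ points lie in distinct $J_i$. Their indices form a random set $S$ with
$$\mathbb P(i\in S)=r_i,\qquad\mathbb P(i,j\in S)\le2r_ir_j\quad(i\ne j).$$
The corresponding mixture of the $e_S$ has the same $V$-energy as $\Psi$. The $e_i$ have disjoint supports, so there are no exchange terms. Thus
$$(T+W+tK)[\Psi]\le h^2\iint_{U\times U}w(x-y)\,\omega(x)^2\omega(y)^2\,dx\,dy+Ct\le Ch^2.\tag{5}$$

Finally, test the eigenvalue equation with $P^\perp\Psi$. Since $V\ge0$ commutes with $P$, (3), (5) and Cauchy–Schwarz give
$$T[\Psi]\le E\|P^\perp\Psi\|^2+|(W+tK)[P^\perp\Psi,\Psi]|\le C\eta\,T[\Psi]+C(\eta\,T[\Psi])^{1/2}h.$$
Hence $T[\Psi]\le C\eta h^2$. ∎

### 3.4 Convergence of the density

**Lemma 6.** *For this state, $\|\sqrt{\rho_\Psi}-f_0\|_{H^{1/2}}\to0$ as $h\to0$.*

*Proof.* Rescale Lemma 1(d) and sum over the cubes. At each point, at most two cubes contribute to a translation difference. Integrating against $|y|^{-d-1}dy$ gives
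$$\|\phi\|_{H^{1/2}}^2\le\frac C{\alpha h}\big(\mathfrak t[\phi]+\|\phi\|_2^2\big).\tag{6}$$

Write $\sqrt{\rho_\Psi}=\omega g$; it vanishes outside $U$. Cauchy–Schwarz, as in the Hoffmann-Ostenhof inequality, gives $\mathfrak t[\omega g]\le T[\Psi]$.

For $i\le M$, the function $g\ge0$ has $L^2$ norm one for the probability measure $\omega^2dx/r_i$ on $Q_i$. If $\bar g$ is its mean, then $|\bar g-1|\le\|g-\bar g\|$ in that space. By Lemma 1(a),
$$\int_U\omega^2(g-1)^2\le C\,\mathfrak t[\omega g].$$
So (6) and Lemma 5 yield
$$\|\sqrt{\rho_\Psi}-\omega1_U\|_{H^{1/2}}^2\le C\eta h/\alpha=C\sqrt\eta.$$

It remains to compare $\omega1_U$ with $f_0$. For $(x,z)\in\mathbb R^d\times\mathbb R$, put
$$\Theta(x,z)=\prod_{j=1}^d\min\Big\{1,\ \frac4h\sqrt{\operatorname{dist}(x_j,h\mathbb Z)^2+z^2}\Big\}^\alpha.$$
Then $\omega1_U=c_hf_0\Theta(\cdot,0)+c_hh^2\Theta(\cdot,0)1_U$. By (6), the second term has squared $H^{1/2}$ norm at most $Ch^3/\alpha\le Ch$.

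The function $f_0(x)(1-\Theta(x,z))$ is bounded and supported in $U\times[-h,h]$. The planar function $\xi\mapsto\min(1,4|\xi|/h)^\alpha$ has Dirichlet integral $\pi\alpha$, and $O(1/h)$ grid hyperplanes meet $U$. The trace theorem gives
$$\|f_0(1-\Theta(\cdot,0))\|_{H^{1/2}}^2\le C\|f_0(1-\Theta)\|_{H^1(\mathbb R^{d+1})}^2\le C(h+\alpha/h)\longrightarrow0.$$
Since $c_h\to1$, the lemma follows. ∎

### 3.5 Adjusting the index

**Lemma 7.** *The values $v_{M+1},\dots,v_{M+k}$ can be chosen so that $\Psi$ belongs to a simple eigenvalue of $\mathcal H$ on the whole space, with exactly $k$ eigenvalues below it, counted with multiplicity.*

*Proof.* When these values are zero, denote the eigenvalues in $\mathfrak h_A$ by $E_0(A)<E_1(A)\le\cdots$. The strict inequality is Lemma 4, and $0\le E_0(A)\le C\eta$. For general values, the eigenvalues are $E_j(A)+v(A)$, where $v(A)=\sum_{a\in A}v_a$. The state $\Psi$ keeps its eigenvalue $E=E_0(\emptyset)$.

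We choose values of size $O(\eta)$ inductively. After $m$ steps, the sectors with $\emptyset\ne A\subset\{M+1,\dots,M+m\}$ will have exactly $m$ eigenvalues below $E$ in total, and none equal to $E$.

Suppose $m-1$ steps are done. The property is stable under small changes of the chosen values. After such a change, the numbers
$$E_0(A\cup\{M+m\})+v(A),\qquad A\subset\{M+1,\dots,M+m-1\},\quad|A|<N,$$
are distinct. Their minimum $\lambda=O(\eta)$ is then strictly below every other member of the list $E_j(A\cup\{M+m\})+v(A)$. Take $v_{M+m}$ slightly smaller than $E-\lambda$. This completes the step.

Every remaining sector has two particles in one isolated cube and is orthogonal to $\ker T$. By (3), its energy is at least $c-C\eta>E$. ∎

## 4. Realization by smooth potentials

Theorem A follows from Lemmas 5–7 and the next statement. In this section $h$ is fixed, and constants may depend on it.

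**Lemma 8.** *Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $h^{-2}\mathcal H$. Suppose that $\lambda_k$ is simple, with normalized eigenfunction $\Psi$. Then $\sqrt{\rho_\Psi}$ is an $H^{1/2}$ limit of square roots of densities of simple isolated $k$-th eigenstates of operators $H(v)$ with $v\in C_c^\infty(\Omega)$.*

*Proof.* We use the classical approximation of an interface term by a thin layer of low conductivity.

Let $Q_i^\varepsilon$ be the cube concentric with $Q_i$ and of side $h-2\varepsilon$. For $i<M$, let $B_i^\varepsilon$ be the convex hull of $Q_i^\varepsilon\cup Q_{i+1}^\varepsilon$. It consists of these two cubes and a gap of thickness $2\varepsilon$. Put $\tau=t/h$ and
$$b_\varepsilon=\varepsilon^3+\sum_{i\le M+k}\theta_{Q_i^\varepsilon}^2+2\varepsilon\tau\sum_{i<M}\theta_{B_i^\varepsilon}^2,\qquad a_\varepsilon=f^2\,(j_\varepsilon*b_\varepsilon).$$
Here $j_\varepsilon\ge0$ is a smooth mollifier of radius less than $\varepsilon$, so narrow that $|j_\varepsilon*b_\varepsilon-b_\varepsilon|\le\varepsilon b_\varepsilon$. This is possible because $b_\varepsilon\ge\varepsilon^3$ is uniformly continuous.

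The function $a_\varepsilon$ is smooth and positive. It is constant outside $\overline D$, and $\sqrt{a_\varepsilon}\to\omega$ uniformly. The potential
$$v_\varepsilon=\frac{\Delta\sqrt{a_\varepsilon}}{\sqrt{a_\varepsilon}}+h^{-2}\sum_iv_i1_{Q_i}-\varepsilon^{-1}1_D$$
is bounded and compactly supported in $\Omega$.

The operators $H(v_\varepsilon)+N/\varepsilon$ and $h^{-2}\mathcal H$ contain the same interaction and the same bounded potential $h^{-2}\sum_i v_i1_{Q_i}$. Their remaining one-body forms are, respectively,
$$q_\varepsilon[\phi]=\int a_\varepsilon\Big|\nabla\frac\phi{\sqrt{a_\varepsilon}}\Big|^2+\frac1\varepsilon\int_{\mathbb R^d\setminus D}|\phi|^2\quad\text{on }H_0^1(\Omega),\qquad q=h^{-2}(\mathfrak t+t\kappa).$$
Forms are given the value $+\infty$ outside their domains. We check three properties as $\varepsilon\to0$.

**(i) Compactness.** We claim that, uniformly in $\varepsilon$,
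$$\|\phi(\cdot+y)-\phi\|_2^2\le C|y|^{1+2\alpha}\big(q_\varepsilon[\phi]+\|\phi\|_2^2\big).\tag{7}$$
Splitting the real and imaginary parts into positive and negative parts, we may assume $\phi\ge0$.

We have $j_\varepsilon*b_\varepsilon=\varepsilon^3+\int\theta_B^2\,d\mu(B)$ for a positive measure $\mu$ on boxes with sides in $[h/2,2h]$. With $g=f\phi/\sqrt{a_\varepsilon}$,
$$\phi(x)^2=\varepsilon^3g(x)^2+\int(\theta_Bg)(x)^2\,d\mu(B).$$
Thus $\phi(x)$ is a Hilbert-space norm. Apply the reverse triangle inequality, then Lemma 1(d) to each $\theta_Bg$ and the usual $H^1$ translation bound to $g$. The left side of (7) is at most
$$C|y|^{1+2\alpha}\int(j_\varepsilon*b_\varepsilon)(g^2+|\nabla g|^2).$$
Since $|\nabla f|\le Cf$, this proves (7).

Now let $\Phi_\varepsilon$ be normalized $N$-body states of bounded energy. Their densities have mass $O(\varepsilon)$ outside $D$. Applying (7) in each variable and using the Kolmogorov–Riesz theorem, we obtain a subsequence converging in $L^2$. The reverse triangle inequality also transfers (7) to $\sqrt{\rho_{\Phi_\varepsilon}}$. These square roots are therefore bounded in $H^{(1+\alpha)/2}$.

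**(ii) Lower bound.** Suppose $\phi_\varepsilon=\sqrt{a_\varepsilon}\,u_\varepsilon\to\phi$ in $L^2$, with $q_\varepsilon[\phi_\varepsilon]$ bounded. Then $\phi=0$ outside $D$. On $Q_i$, let $\tilde u_\varepsilon$ be the pullback of $u_\varepsilon$ by the homothety $Q_i\to Q_i^\varepsilon$.

On a normal segment across a gap,
$$2\varepsilon\int_{-\varepsilon}^{\varepsilon}|\partial_\nu u_\varepsilon|^2\ge|u_\varepsilon(\varepsilon)-u_\varepsilon(-\varepsilon)|^2.$$
In the gap, $\theta_{B_i^\varepsilon}$ depends only on the tangential variables. A change of variables therefore gives
$$q[\omega\tilde u_\varepsilon]\le(1+o(1))\,q_\varepsilon[\phi_\varepsilon].$$
The functions $\omega\tilde u_\varepsilon$ are bounded in $L^2(D)$ and converge to $\phi$ in $L^2_{\rm loc}(D)$. Since $q$ is closed, it is weakly lower semicontinuous. Hence $q[\phi]\le\liminf q_\varepsilon[\phi_\varepsilon]$.

The same lower bound holds for the $N$-body forms under $L^2$ convergence. To see this, pass to a subsequence along which almost every one-particle slice converges, and use Fatou's lemma. Fatou's lemma also handles $w\ge0$.

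**(iii) Upper bound.** Let $u$ equal a polynomial $u_i$ on each $Q_i$. Let $\zeta_i(x)$ be the average of $1_{Q_i}$ over $x+[-\varepsilon,\varepsilon]^d$, and set
$$u_\varepsilon=\sum_i\zeta_iu_i,\qquad J_\varepsilon(\omega u)=\sqrt{a_\varepsilon}\,u_\varepsilon.$$
We have $u_\varepsilon=u_i$ on $Q_i^\varepsilon$, and $|\nabla u_\varepsilon|\le C/\varepsilon$ everywhere. In the gap of $B_i^\varepsilon$,
$$|\nabla u_\varepsilon|^2=\frac{|u_i-u_{i+1}|^2}{4\varepsilon^2}+O(\varepsilon^{-1}).$$
The term $\varepsilon^3$ in $b_\varepsilon$ and the exterior penalty contribute $o(1)$. Hence $q_\varepsilon[J_\varepsilon(\omega u)]\to q[\omega u]$.

The functions $J_\varepsilon(\omega u)$ are uniformly bounded, supported in a fixed compact subset of $\Omega$, and converge almost everywhere to $\omega u$. By polarization and dominated convergence, the $N$-body inner products and forms converge under $J_\varepsilon^{\otimes N}$ on Slater determinants of such functions. These determinants span a form core, by (3) and Lemma 1(e) in dimension $dN$.

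**Conclusion.** Property (iii) gives $\limsup\,(E^{(j)}(v_\varepsilon)+N/\varepsilon)\le\lambda_j$. For the converse, take nearly optimal $(j+1)$-dimensional subspaces. By (i), orthonormal bases of them converge along a subsequence. Applying (ii) to each linear combination gives the matching lower bound. Thus
$$E^{(j)}(v_\varepsilon)+N/\varepsilon\longrightarrow\lambda_j\qquad\text{for every }j.$$

For small $\varepsilon$, $E^{(k)}(v_\varepsilon)$ is therefore strictly separated from the neighbouring min–max values. It is a simple isolated eigenvalue.

Subsequential limits of the first $k+1$ eigenfunctions are orthonormal and have energies at most $\lambda_0,\dots,\lambda_k$. By induction they are eigenfunctions for these eigenvalues. So the $k$-th eigenfunction converges to $\Psi$ in $L^2$, up to phases. The square roots of the densities converge in $L^2$ and are bounded in $H^{(1+\alpha)/2}$. They therefore converge in $H^{1/2}$.

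Finally, fix $\varepsilon$ and mollify $v_\varepsilon$. The potentials converge in $L^p$, so the forms converge in norm on $H_0^1(\Omega^N)$. The simple isolated eigenvalue keeps its index, and its eigenfunction converges in $H^1$. The square roots of the densities converge in $L^2$ and are bounded in $H^1$, hence converge in $H^{1/2}$. This proves Lemma 8 and Theorem A. ∎

## 5. Proof of Theorem B

We may assume $1/2<s<1$. Convergence in $d_s$ does not control the kinetic energy, so we work with the nonnegative difference
$$\mathcal P[\Psi]=\|\nabla\Psi\|_2^2-\|\nabla\sqrt{\rho_\Psi}\|_2^2.$$

### 5.1 Compactness above the exponent 1/2

**Lemma 9.** *Let $f_*\ge0$ be Lipschitz, with $\{f_*>0\}$ a finite union of balls. Let $\Psi_n\in H^1(\mathbb R^{dN})$ be normalized and antisymmetric. Suppose that $f_n=\sqrt{\rho_{\Psi_n}}\to f_*$ in $H^s$ and that $\mathcal P[\Psi_n]$ is bounded. Then there is an antisymmetric $\Psi\in H^1(\mathbb R^{dN})$ with*
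$$\rho_\Psi=f_*^2,\qquad\mathcal P[\Psi]\le\liminf\mathcal P[\Psi_n].$$

*Proof.* Pass to a subsequence realizing the lower limit. Regard $\psi_n(x)=\sqrt N\,\Psi_n(x,\cdot)$ as a function with values in $L^2(\mathbb R^{d(N-1)})$. Then $|\psi_n|=f_n$. Put $\Phi_n=\psi_n/f_n$ where $f_n>0$, and
$$p_{n,j}=|\partial_j\psi_n|^2-(\partial_jf_n)^2.$$
On almost every line in direction $j$, we have $p_{n,j}=f_n^2|\partial_j\Phi_n|^2$ on $\{f_n>0\}$, and $p_{n,j}=0$ almost everywhere else. Also $\mathcal P[\Psi_n]=\sum_j\int p_{n,j}$.

Take an interval $I=[x,x+y]$ on such a line, and let $m=\min_If_n$. If $m>0$, the decomposition $\psi_n=(f_n-m)\Phi_n+m\Phi_n$ gives
$$|\psi_n(x+y)-\psi_n(x)|\le2\operatorname{osc}_If_n+\int_I\sqrt{p_{n,j}}.$$
If $m=0$, this bound is immediate. Since $s>1/2$, the one-dimensional Sobolev inequality gives
$$(\operatorname{osc}_If_n)^2\le Cy^{2s-1}\iint_{I\times I}\frac{|f_n(a)-f_n(b)|^2}{|a-b|^{1+2s}}\,da\,db.$$
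Integrate over $x$ and over the lines. A translation of length $y$ in one coordinate changes $\Psi_n$ by at most $C(y^s+y)$ in $L^2$. The densities are tight, so Kolmogorov–Riesz gives a subsequence $\Psi_n\to\Psi$ in $L^2$. Its limit is antisymmetric and has density $f_*^2$. Define $\psi$ and $\Phi$ from $\Psi$ as above.

Pass to a further subsequence. On almost every line in each coordinate direction, $\psi_n\to\psi$ in $L^2$ and $f_n\to f_*$ in $H^s(\mathbb R)$. In particular, $f_n\to f_*$ uniformly on the line. Weak lower semicontinuity on compact subintervals of $\{f_*>0\}$ gives
$$\int_{\{f_*>0\}}f_*^2|\partial_j\Phi|^2\le\liminf_n\int p_{n,j}$$
on that line, whenever the right side is finite. By Fatou's lemma, it is finite on almost every line.

The function $\psi=f_*\Phi$ vanishes continuously at the endpoints of the finitely many intervals forming $\{f_*>0\}$. It is therefore in $H^1$ on the line, with
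$$|\partial_j\psi|^2=(\partial_jf_*)^2+f_*^2|\partial_j\Phi|^2.$$
Integrating over the lines with Fatou's lemma, and using antisymmetry, proves the claim. ∎

### 5.2 A density with a gap

We first find a smooth radial potential on the unit ball whose second Dirichlet eigenvalue has multiplicity $d+1$. Let $\mu_0<\mu_1$ be the first two radial eigenvalues, and let $\nu$ be the lowest eigenvalue of angular momentum one. The centrifugal term gives $\nu\ge\mu_0+d-1$. Higher angular momenta have energy strictly above $\nu$.

For the zero potential, $\nu<\mu_1$, by the interlacing of Bessel zeros.

To reverse this inequality, let $\varphi$ be the free ground state. Take a smooth radial function $b>0$ that equals one outside $\{1/4<|x|<3/4\}$ and equals $\delta$ on $\{1/3\le|x|\le2/3\}$. The potential $\Delta(b\varphi)/(b\varphi)$ is smooth on the closed ball and has $\mu_0=0$. Fix a smooth radial $\chi$ that equals zero for $|x|\le1/3$ and one for $|x|\ge2/3$. The trial space spanned by $b\varphi$ and $\chi b\varphi$ gives $\mu_1=O(\delta^2)$. So $\mu_1<\nu$ for small $\delta$.

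By continuity, some multiple of this potential has $\mu_1=\nu$. Shift it so that this eigenvalue is zero. The eigenspace has a real orthonormal basis
$$\xi_0(x)=R_0(|x|),\qquad\xi_j(x)=R_1(|x|)\frac{x_j}{|x|}\quad(1\le j\le d),$$
where $R_0$ has a zero in $(0,1)$ and $R_1>0$ on $(0,1)$.

The products $\xi_i\xi_j$, $i\le j$, are linearly independent. Indeed, suppose $\sum c_{ij}\xi_i\xi_j=0$ with $(c_{ij})$ symmetric. The odd part gives $c_{0j}=0$ for $j\ge1$. Evaluation on the nodal sphere of $\xi_0$ gives $c_{ij}=0$ for $i,j\ge1$. Then $c_{00}=0$.

Add $N-2$ further unit balls, with all centres more than $6$ apart. On each, choose a constant potential for which the first eigenvalue is negative and the second is positive. Let $O$ be the union of all $N-1$ balls, and let $V_*$ be the resulting potential. The Dirichlet operator $-\Delta+V_*$ on $O$ has exactly $N-1$ negative eigenvalues, with normalized eigenfunctions $\varphi_1,\dots,\varphi_{N-1}$, one on each ball. Its kernel is spanned by the $\xi_j$. Set
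$$\mathbf u=\Big(\varphi_1,\dots,\varphi_{N-1},\frac{\xi_0}{\sqrt{d+1}},\dots,\frac{\xi_d}{\sqrt{d+1}}\Big),\qquad f_*=|\mathbf u|,\qquad\rho_*=f_*^2,\qquad T_*=\int|\nabla\mathbf u|^2.$$

The function $f_*$ is Lipschitz. By Hopf's lemma, $\Xi=\mathbf u/f_*$ is Lipschitz on each closed ball. Extend $\Xi$ to a Lipschitz map from $\mathbb R^d$ to the unit sphere as follows. Around each centre, use the reflection $r\mapsto2-r$ for $1\le r\le2$. The map is then constant at $r=2$. Join that value to one fixed unit vector over $2\le r\le3$, and use this fixed vector elsewhere.

Since $|\Xi|=1$, every real $g\in H^1$ satisfies
$$|\nabla(g\Xi)|^2=|\nabla g|^2+g^2|\nabla\Xi|^2.\tag{8}$$

Let $T_{\rm pure}$ be the infimum of $\|\nabla\Psi\|_2^2$ over antisymmetric $\Psi\in H^1(\mathbb R^{dN})$ with density $\rho_*$. We claim that
$$T_{\rm pure}>T_*.\tag{9}$$
This is the rank obstruction of [7, 8, 11]. If (9) fails, Lemma 9 gives a state $\Psi$ with density $\rho_*$ and $\|\nabla\Psi\|_2^2\le T_*$. It vanishes outside $O^N$, which is a finite union of convex sets with disjoint closures. Hence $\Psi\in H_0^1(O^N)$.

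The number $T_*+\int V_*\rho_*$ is the ground energy of $\sum_j(-\Delta_j+V_*(x_j))$ on $\bigwedge^N L^2(O)$. Thus $\Psi$ is a ground state, and
$$\Psi=\varphi_1\wedge\dots\wedge\varphi_{N-1}\wedge\sum_{j=0}^dc_j\xi_j.$$
Comparing densities and using the independence of the products gives
$$\operatorname{Re}(c_i\overline{c_j})=\frac{\delta_{ij}}{d+1}.$$
The left matrix has rank at most two, while the right one has rank $d+1\ge3$. This proves (9).

We now include the interaction. Put
$$\mathcal D(\rho)=\frac12\iint w(x-y)\rho(x)\rho(y)\,dx\,dy.$$
Since $2p/(2p-1)\le d/(d-1)$, Young's inequality shows that $\mathcal D$ is continuous on $L^1\cap L^{d/(d-1)}$. By Sobolev embedding it is continuous for $d_s$.

Shrink the example by a factor $\lambda$, preserving the mass. The gap in (9) is multiplied by $\lambda^{-2}$. By Young's inequality, the new value of $\mathcal D$ is at most
$$C\lambda^{-d/p}\|w\|_{L^p(|x|\le C\lambda)}=o(\lambda^{-2}).$$
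After shrinking and translating, we may therefore assume, with the same notation, that
$$\overline O\subset\Omega,\qquad T_{\rm pure}>T_*+\mathcal D(\rho_*).\tag{10}$$
This choice does not depend on $s$.

### 5.3 An upper bound for mixed states

We use Lieb's variational principle [9] in the following form. Let $w\ge0$, and let $\gamma$ be a one-body operator of finite kinetic energy with $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=N$. Then some mixed $N$-fermion state has one-body density matrix $\gamma$ and interaction energy at most $\mathcal D(\rho_\gamma)$. In particular,
$$F_{\rm mix}(\rho_\gamma)\le\operatorname{Tr}(-\Delta\gamma)+\mathcal D(\rho_\gamma).\tag{11}$$

**Lemma 10.** *If $\rho_n=f_n^2\in\mathcal I$, with $f_n\ge0$, and $d_s(\rho_n,\rho_*)\to0$, then*
$$\limsup_n\big(F_{\rm mix}(\rho_n)-\|\nabla f_n\|_2^2\big)\le T_*-\|\nabla f_*\|_2^2+\mathcal D(\rho_*).$$

*Proof.* For vectors $k_1,\dots,k_{4N}\in\mathbb R^d$, the operators
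$$\gamma_n=\sum_j|f_n\Xi_j\rangle\langle f_n\Xi_j|,\qquad\gamma_n'=\frac1{4N}\sum_{l=1}^{4N}|f_ne^{ik_l\cdot x}\rangle\langle f_ne^{ik_l\cdot x}|$$
both have density $\rho_n$. The Gram matrix of the $f_n\Xi_j$ converges to that of the components of $\mathbf u$. Hence $\|\gamma_n\|\to1$. By the Riemann–Lebesgue lemma, we can fix the $k_l$ so far apart that $\|\gamma_n'\|\le1/2$ for large $n$.

For fixed $0<\beta<1$ and large $n$, it follows that $0\le(1-\beta)\gamma_n+\beta\gamma_n'\le1$. By (8) and (11),
$$F_{\rm mix}(\rho_n)-\|\nabla f_n\|_2^2\le\int\rho_n|\nabla\Xi|^2+\beta N\max_l|k_l|^2+\mathcal D(\rho_n).$$
Let $n\to\infty$ and then $\beta\to0$. Since $\nabla\Xi$ is bounded, the integral tends to $\int\rho_*|\nabla\Xi|^2=T_*-\|\nabla f_*\|_2^2$. ∎

### 5.4 Conclusion

Suppose Theorem B fails. Since always $F\ge F_{\rm mix}$, there are $\rho_n\in\mathcal I$ with $d_s(\rho_n,\rho_*)\to0$ and $F(\rho_n)=F_{\rm mix}(\rho_n)$. Choose pure states $\Psi_n$ with density $\rho_n$ and $H(0)$-energy at most $F(\rho_n)+1/n$. Since $w\ge0$, Lemma 10 gives
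$$\limsup_n\mathcal P[\Psi_n]\le T_*-\|\nabla f_*\|_2^2+\mathcal D(\rho_*).$$
Lemma 9 then gives a pure state with density $\rho_*$ and kinetic energy at most $T_*+\mathcal D(\rho_*)$. This contradicts (10). ∎
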